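\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\val}{\texttt{val}}
\newcommand{\post}{\texttt{post}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Adv}{\texttt{Advance}}
\newcommand{\Sweep}{\texttt{Sweep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\hat w}

\begin{document}

\title{A Polynomial-Factor Improvement of the Pseudo-Polynomial Bound
for Values and Optimal Strategies in Mean Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute all values of a Mean Payoff Game, and optimal positional strategies
for both players, in deterministic time $O(|V|^{1.995}|E|\,W^{0.995})$.
This is smaller by a factor $(|V|\,W)^{1/200}$ than the $O(|V|^2|E|\,W)$ bound of
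Comin and Rizzi, which has remained the best one for small weights even after the
polynomial-time algorithms of 2026. The proof combines a near-linear procedure that
performs many rounds of value iteration at once, given mostly correct guesses of the
directions in which the vertices move, with a recursion that extracts such guesses
from the motion observed so far.
\end{abstract}

\section{Introduction}

In a \emph{Mean Payoff Game} (MPG) two players push a token forever along the arcs of
a finite directed graph $(V,E)$, whose arcs carry integer weights of absolute value at
most $W$. Each vertex belongs to one of the players, who selects the next arc when the
token is there. Player~0 tries to make the long-run average weight large, and Player~1
tries to make it small. By a theorem of Ehrenfeucht and Mycielski~\cite{EM}, every
vertex has a \emph{value}, and both players can enforce the values with
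\emph{positional} strategies. The \emph{Value Problem} asks for the values, and
\emph{Optimal Strategy Synthesis} asks for the strategies.

The algorithmic study of these problems began with Gurvich, Karzanov and
Khachiyan~\cite{GKK}. Zwick and Paterson~\cite{ZP} computed the values in
$O(|V|^3|E|\,W)$ time. Brim et al.~\cite{Brim} showed that $O(|V|\,|E|\,W)$ time suffices
to compare all values with zero, and solved both problems in
$O(|V|^2|E|\,W\log(|V|\,W))$ time. The second factor $|V|$ arises because values are
fractions with denominators up to $|V|$, so that the weights must be scaled.
Comin and Rizzi~\cite{CR} removed the logarithm. Colcombet et al.~\cite{CFGO} later
saved a factor $(|V|\,W)^{1/|V|}$ in the comparison with zero, which is a constant
unless $W$ is more than exponential in $|V|$.

Large weights are now understood much better. In 2026, quasi-polynomial algorithms were
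given by OpenAI~\cite{OAIquasi} and by Soleymani and Farina~\cite{SF}, and then a strongly
polynomial one by OpenAI~\cite{OAIlp}; see also~\cite{Fearnley,LXF}. The known degrees
are high. Comin~\cite{Comin} reduces the number of Bellman evaluations in OpenAI's
search to $O(|V|^{38.5}\log(|V|\,W))$, and derives a total of $O(|E|+|V|^{58.70})$
operations from a search of Hajiaghayi and Mittal. As he observes, the bound
of~\cite{CR} is still the smaller one for modest weights.

Table~\ref{tab} collects these bounds.

\begin{table}[htb]
\caption{Deterministic algorithms for MPGs. Here $L$ is the bit length of the input.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|ccc|}
\hline
Algorithm & Running time & Output\\
\hline
This work & $O(|V|^{1.995}|E|\,W^{0.995})$ & values and strategies\\
\cite{CR} & $O(|V|^2|E|\,W)$ & values and strategies\\
\cite{Brim} & $O(|V|^2|E|\,W\log(|V|\,W))$ & values and strategies\\
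\cite{ZP} & $O(|V|^3|E|\,W)$ & values\\
\cite{OAIquasi} & $2^{O(\log^2 L)}$ & values and strategies\\
\cite{Comin}, building on \cite{OAIlp} & $O(|E|+|V|^{58.70})$ & values and strategies\\
\hline
\end{tabular}
\end{table}

\paragraph*{Contribution.}
We lower the exponents of both $|V|$ and $W$ in the bound of Comin and Rizzi.

\begin{Thm}\label{thm:main}
Let $\Gamma$ be an MPG with integer weights of absolute value at most $W$, where $W\ge1$.
The values of all vertices of $\Gamma$, and an optimal positional strategy for each
player, can be computed deterministically in $O(|V|^{1.995}|E|\,W^{0.995})$ time and
$|E|\log^{O(1)}(2|V|\,W)$ space.
\end{Thm}

The saving is a polynomial factor for every density and every $W$, including $W=1$.
To our knowledge Theorem~\ref{thm:main} is the best bound available whenever, say,
$W\le|V|^{30}$. For very large weights the polynomial algorithms are faster.

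The proof has two ingredients. The first is arithmetical. When the values are compared
with a fraction $p/q$, all scaled weights are congruent to $-p$ modulo $q$, so every arc
rotates residues by the same amount. If we pin the vertices whose current potential is
close to one chosen residue, then no circular dependency remains, and the other vertices
can be moved by many units in one near-linear sweep (Theorem~\ref{thm:sweep}). To pin a
vertex, however, we must guess its direction. The cost of moving a given distance
turns out to be proportional to the number of wrong guesses on the vertices whose error
is nearly the largest.

The second ingredient supplies the guesses: a vertex is expected to keep the direction
it has just taken. We cannot tell when this expectation fails, and a failure increases
the error. We therefore alternate safe moves with shorter and cheaper speculative ones,
and show by a potential argument that only a bounded number of the latter fail
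(Proposition~\ref{prop:progress}). This saves a constant factor at each of
$\Theta(\log(|V|\,W))$ scales.

Several ideas are borrowed. Recursion on a pair of budgets goes back to Parys's
algorithm for parity games~\cite{Parys}. Controlling the coordinates of largest error by
multiplicative masses, in the manner of boosting~\cite{FS}, comes from the recent
work~\cite{OAIquasi,SF,OAIlp}, and we claim no credit for the device of two masses per
vertex with their product as a budget. Those algorithms aim at a logarithmic dependence
on $W$ and lose a large power of $|V|$, which we cannot afford. Clipped fixed points are
also used in~\cite{LXF}, and the bisection on values follows~\cite{Brim}. Our sweep
processes vertices in the style of Dijkstra's algorithm, in an order given by the
classical three-distance structure of a circle rotation~\cite{Sos}. What we believe to be
new is the use of that order on a game, and the amortized speculative recursion.

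\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls the known facts that we need.
Section~\ref{sec:fixed} reduces both problems to clipped fixed points, and identifies a
class of such fixed points that can be found in near-linear time.
Section~\ref{sec:algo} describes and analyzes the algorithm, and proves
Theorem~\ref{thm:main}. Section~\ref{sec:concl} says what remains open.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $\|x\|$ for the maximum norm of a vector $x$. For integers $a$ and $q\ge1$, we
write $a\bmod q$ for the residue of $a$ in $\{0,\dots,q-1\}$, and $|a|_q$ for the distance
from $a$ to the nearest multiple of $q$.

\paragraph*{Arenas.}
An \emph{arena} $\Gamma=(V,E,w,\langle V_0,V_1\rangle)$ consists of a directed graph
$(V,E)$, weights $w:E\to\{-W,\dots,W\}$, and a partition of $V$ between the two players.
The set $\post(v)$ of successors of every vertex $v$ is nonempty. We put $n=|V|$ and
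$m=|E|$, so $n\le m\le n^2$. All cycles are simple, and the \emph{mean} of a cycle $C$ is
$w(C)/|C|$. If every vertex of $S\subseteq V$ has a successor in $S$, then $\Gamma[S]$
denotes the arena induced by $S$. A \emph{positional strategy} $\sigma_i$ of Player~$i$
selects one successor for each vertex of $V_i$. The graph $G_{\sigma_i}$ is obtained by
deleting the other arcs that leave $V_i$.

\paragraph*{Mean Payoff Games.}
Player~0 maximizes the limit inferior of the average weights of the prefixes of the
play, and Player~1 minimizes their limit superior. The value of $v$ is denoted by
$\val(v)$. A strategy is \emph{optimal} if it secures $\val(v)$ from every vertex $v$.
We use the following standard facts.

\begin{Lem}[\cite{EM,ZP,Brim}]\label{lem:known}
In every MPG:
\begin{enumerate}
\item Both players have optimal positional strategies, and every value is the mean of a
cycle.
\item A positional strategy $\sigma_0$ secures at least $\nu$ from $v$ if and only if all
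cycles reachable from $v$ in $G_{\sigma_0}$ have mean at least $\nu$. The symmetric
statement holds for Player~1.
\item The value of $v$ is the maximum of the values of its successors if $v\in V_0$, and
their minimum if $v\in V_1$. An optimal positional strategy always selects a successor
of equal value.
\end{enumerate}
\end{Lem}

\paragraph*{Farey neighbours.}
If $p_1/q_1<p_2/q_2$ are consecutive among the reduced fractions with denominator at
most $n$, then $p_2q_1-p_1q_2=1$~\cite{GKP}. Two distinct fractions with denominators at
most $n$ differ by at least $1/n^2$.

\paragraph*{Boxes and clipped operators.}
For integer weights $\hw$ on the arcs, define $T:\Z^V\to\Z^V$ by
\[
T(x)_v=\begin{cases}
\max_{u\in\post(v)}\big(\hw(v,u)+x_u\big)&\text{if } v\in V_0,\\
\min_{u\in\post(v)}\big(\hw(v,u)+x_u\big)&\text{if } v\in V_1.
\end{cases}
\]
For integer vectors $l\le h$, the \emph{box} $[l,h]$ is the set of integer vectors between
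them, and $\clip_{[l,h]}$ replaces each coordinate $x_v$ by $\max(l_v,\min(h_v,x_v))$.
A \emph{fixed point of the box} is a vector $y$ with $y=\clip_{[l,h]}T(y)$. Since $T$ is
monotone, every box has a least fixed point, and it lies below every $y\in[l,h]$ that
satisfies $\clip_{[l,h]}T(y)\le y$. For any fixed point $y$ of the box,
\begin{equation}\label{eq:clip}
y_v>l_v\ \Longrightarrow\ y_v\le T(y)_v,
\qquad\qquad
y_v<h_v\ \Longrightarrow\ y_v\ge T(y)_v.
\end{equation}

\paragraph*{Cost of computation.}
The notation $\tilde O$ hides factors polynomial in $\log(2nW)$. All our numbers have
$\tilde O(1)$ bits, so bounds in this notation count bit operations on a random access
machine as well as arithmetic operations.

\section{Values and Optimal Strategies from Clipped Fixed Points}\label{sec:fixed}

We first show that one fixed point compares all values with a threshold, and that a few
comparisons solve the game. We then turn to the boxes whose fixed points are cheap.

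\subsection{On thresholds}\label{sec:thr}

Let $\mu$ be a rational number with $\tilde O(1)$ bits such that $-W-1\le\mu\le W$.
The \emph{Threshold Problem} asks for the sets
\[
V^+=\{v\mid\val(v)>\mu\},\qquad V^-=V\setminus V^+,
\]
together with positional strategies $\sigma_0$ on $V^+$ and $\sigma_1$ on $V^-$, such that:
\begin{itemize}
\item no arc of $G_{\sigma_0}$ leaves $V^+$, and all its cycles in $V^+$ have mean greater than $\mu$;
\item no arc of $G_{\sigma_1}$ leaves $V^-$, and all its cycles in $V^-$ have mean at most $\mu$.
\end{itemize}

\begin{Lem}\label{lem:reweight}
In $\tilde O(n)$ time one can find coprime integers $p,q$ with $200n\le q<201n$, such that
the weights $\hw=qw-p$ have absolute value at most $3qW$ and every cycle $C$ satisfies
\[
\hw(C)>0\ \text{ if the mean of $C$ exceeds }\mu,\qquad \hw(C)<0\ \text{ otherwise.}
\]
\end{Lem}
\begin{proof}
By trying all denominators, find the consecutive fractions $p_1/q_1\le\mu<p_2/q_2$ with
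denominator at most $n$. Put $p=jp_1+p_2$ and $q=jq_1+q_2$, where $j$ is the least
positive integer for which $q\ge200n$. Then $q<201n$, and $p,q$ are coprime because
$pq_1-p_1q=1$. The fraction $p/q$ lies strictly between $p_1/q_1$ and $p_2/q_2$, and no
cycle mean does. This gives the sign of $\hw(C)$. Finally, $|p/q|\le W+1\le2W$.
\end{proof}

From now on $p,q,\hw$ are as in Lemma~\ref{lem:reweight}, and $T$ is the operator for
$\hw$. We put
\[
H=3nqW,\qquad Q=[-H,H]^V\cap\Z^V,
\]
and we let $x^*$ be a fixed point of the box $Q$. The next lemma says that a fixed point
of a smaller box is as close to $x^*$ as that box allows. With $t=0$ it also shows that
$x^*$ is unique.

\begin{Lem}\label{lem:compare}
Let $y$ be a fixed point of a box $[l,h]\subseteq Q$, and let $t\ge0$. If
$l_v-t\le x^*_v\le h_v+t$ for every $v$, then $\|x^*-y\|\le t$.
\end{Lem}
\begin{proof}
Suppose that $d=\max_v(x^*_v-y_v)>t$, and let $v$ attain the maximum. Then $y_v<h_v$ and
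$x^*_v>-H$, so \eqref{eq:clip} gives $y_v\ge T(y)_v$ and $x^*_v\le T(x^*)_v$. Let $u$ be a
successor that attains $T(x^*)_v$ if $v\in V_0$, and one that attains $T(y)_v$ if
$v\in V_1$. In both cases
\[
x^*_v\le\hw(v,u)+x^*_u\qquad\text{and}\qquad y_v\ge\hw(v,u)+y_u .
\]
Subtracting, we get $d\le x^*_u-y_u$. Hence $u$ also attains the maximum, and both
inequalities are equalities. Repeating the step from $u$, we eventually close a cycle
with $\hw(C)=0$, contrary to Lemma~\ref{lem:reweight}. The bound on $y_v-x^*_v$ is
symmetric.
\end{proof}

\begin{Thm}\label{thm:threshold}
We have $V^+=\{v\mid x^*_v>0\}$. Selecting at each vertex $v$ a successor that attains
$T(x^*)_v$ solves the Threshold Problem.
\end{Thm}
\begin{proof}
If $|x^*_v|<H$, then $x^*_v=\hw(v,u)+x^*_u$ for the selected successor $u$. Such arcs
cannot form a cycle, so from any vertex they lead in at most $n-1$ steps to a vertex $u$
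with $|x^*_u|=H$. Therefore $|x^*_v|\ge H-3(n-1)qW=3qW$ for every $v$.

Let $x^*_v>0$, and let $(v,u)$ be the selected arc if $v\in V_0$, or any arc if $v\in V_1$.
By \eqref{eq:clip}, $x^*_v\le\hw(v,u)+x^*_u$. Thus $x^*_u\ge0$, and hence $x^*_u>0$.
Summing the same inequality around a cycle of such arcs gives $\hw(C)\ge0$, so its mean
exceeds $\mu$. By Lemma~\ref{lem:known}, $\val(v)>\mu$. The vertices with $x^*_v<0$ are
treated symmetrically.
\end{proof}

\subsection{On values and optimal strategies}

\begin{Thm}\label{thm:reduce}
Fix $W$, and let $t$ be a nondecreasing function with $t\ge1$. Suppose that the Threshold
Problem can be solved in $\tilde O(m\,t(n))$ time on all arenas. Then all values, and
optimal positional strategies for both players, can be computed in $\tilde O(m\,t(n))$
time.
\end{Thm}
\begin{proof}
For an interval $I$, let $S_I=\{v\mid\val(v)\in I\}$. By item~3 of Lemma~\ref{lem:known},
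$\Gamma[S_I]$ is an arena, and the optimal positional strategies of $\Gamma$ restrict to
it. They still secure the same payoffs there, so the values in $\Gamma[S_I]$ are those in
$\Gamma$.

Start from the interval $(-W-1,W]$, for which $S_I=V$. In each round, for every current
interval $I=(a,b]$, solve the Threshold Problem on $\Gamma[S_I]$ with $\mu=(a+b)/2$. This
splits $S_I$ between the two halves of $I$. Discard the halves that receive no vertex.
The arenas of one round are disjoint, so the round takes $\tilde O(m\,t(n))$ time.

After $\lceil\log_2((2W+1)n^2)\rceil$ rounds, each current interval $I=(a,b]$ contains
exactly one fraction $\nu$ with denominator at most $n$. It is the value of every vertex
of $S_I$, and we find it by trying the denominators up to $|S_I|$. Solve the Threshold
Problem on $\Gamma[S_I]$ twice more. With $\mu=a$ we obtain a strategy of Player~0 whose
cycles have mean greater than $a$, hence at least $\nu$. With $\mu=b$ we obtain a strategy
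of Player~1 whose cycles have mean at most $b$, hence at most $\nu$.

Let $\sigma_0$ be the union of these strategies of Player~0. Values do not decrease along
the arcs of $G_{\sigma_0}$. So a cycle reachable from $v$ lies within one set $S_I$, whose
value is at least $\val(v)$, and its mean is at least that value. By
Lemma~\ref{lem:known}, $\sigma_0$ is optimal. The same holds for Player~1.
\end{proof}

\subsection{On boxes that avoid a residue}

In a box of width $2\rho$, ordinary value iteration may raise each vertex $2\rho$ times.
We show that two updates per vertex suffice if the box stays away from one residue
modulo $q$.

\begin{Thm}\label{thm:sweep}
Let $\rho$ and $\phi$ be integers with $1\le\rho\le q/100$. Let $[l,h]\subseteq Q$ be a box
such that every vertex $v$ satisfies one of the following:
\begin{enumerate}
\item $l_v=h_v$;
\item $h_v-l_v\le2\rho$, and $|a-\phi|_q>2\rho$ for every integer $a$ with $l_v\le a\le h_v$.
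\end{enumerate}
Then a fixed point of $[l,h]$ can be computed in $\tilde O(m)$ time and space.
\end{Thm}
\begin{proof}
Let $k$ be the least positive integer with $|kp|_q\le2\rho$, and put $\delta=|kp|_q$. Since
$p$ is invertible modulo $q$, we have $k<q$ and $\delta\ge1$. We may assume that
$kp\equiv\delta\pmod q$. Otherwise we exchange the players, negate $w$, $p$, $\phi$ and the
box, and negate the answer.

\emph{A key for each residue.} For an integer $a$ define
\[
D_i(a)=(\phi-a-ip)\bmod q\quad(0\le i<k),\qquad
\tau(a)=\min_{0\le i<k}\big(k\,D_i(a)+\delta i\big).
\]
The key $\tau(a)$ depends only on $a\bmod q$. We claim that
\begin{equation}\label{eq:key}
|a-\phi|_q>2\rho\quad\Longrightarrow\quad\tau(a+p)<\tau(a).
\end{equation}
If the minimum for $a$ is attained at some $i\ge1$, then $D_{i-1}(a+p)=D_i(a)$, and so
$\tau(a+p)\le\tau(a)-\delta$. Suppose that it is attained at $i=0$. Since
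$D_0(a)>2\rho\ge\delta$, we have $D_{k-1}(a+p)=D_0(a)-\delta$. Therefore
\[
\tau(a+p)\le k\big(D_0(a)-\delta\big)+\delta(k-1)=\tau(a)-\delta,
\]
which proves \eqref{eq:key}.

Call $a$ a \emph{marker} if $D_i(a)=0$ for some $i$. By the choice of $k$, distinct markers
differ by more than $2\rho$. If $a$ is not a marker, then $\tau(a+1)=\tau(a)-k$. Hence the
integers $a$ with $l_v<a\le h_v$ form at most two intervals, the \emph{runs} of $v$, on each
of which $\tau$ is decreasing. Moreover, since $2\rho\ge\delta$, the minimum in $\tau(a)$ is
attained by the index of the first marker at or above $a$. So $k$ and a table of $\tau$ are
computed with $O(q)=O(n)$ operations.

\emph{The procedure.} Start from $X=l$. If a run of $v$ contains an integer $a$ with
$X_v<a\le T(X)_v$, call the largest such $a$ the \emph{offer} of that run. As long as there
is an offer, accept one of least key by setting $X_v\gets a$.

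Let $Y$ be the least fixed point of the box. By monotonicity, $X\le Y$ throughout. When
no offer is left we have $\clip_{[l,h]}T(X)\le X$, and so $X=Y$.

\emph{Each run is used at most once.} Call a pair $(v,a)$ \emph{pending} if
$X_v<a\le Y_v$. Take a pending pair $(v,a)$ of least key $\tau(a)$. Then $l_v<a\le h_v$, so
$v$ satisfies condition~2, and $T(Y)_v\ge Y_v\ge a$ by \eqref{eq:clip}. Let $u\in\post(v)$
satisfy $\hw(v,u)+Y_u\ge a$. The number $a-\hw(v,u)$ is congruent to $a+p$, so by
\eqref{eq:key} its key is smaller than $\tau(a)$. Thus $(u,a-\hw(v,u))$ is not pending,
which means that $\hw(v,u)+X_u\ge a$. Whichever player owns $v$, it follows that
$T(X)_v\ge a$. So the run containing $a$ has an offer $a'\ge a$, and $\tau(a')\le\tau(a)$.

Consequently, the key of an accepted offer is at most the key of every pending pair.
Suppose that the offer $a$ is accepted at $v$, and that $a+1$ lies in the same run. Then
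$\tau(a+1)<\tau(a)$, so $(v,a+1)$ is not pending, and $Y_v=a$. If instead $a$ is the last
element of its run, the run is exhausted. In both cases it never makes another offer.

Each coordinate of $X$ thus changes at most twice. Keep the numbers $\hw(v,u)+X_u$ in one
heap for each $v$, and the offers in one more heap. A change of $X_u$ costs $O(1)$ heap
operations for $u$ and for each arc entering $u$. The total is $\tilde O(m)$.
\end{proof}

We denote the procedure of Theorem~\ref{thm:sweep} by $\Sweep(l,h,\rho,\phi)$.

\section{An $O(|V|^{1.995}|E|\,W^{0.995})$ Time Algorithm}\label{sec:algo}

By Theorems~\ref{thm:threshold} and~\ref{thm:reduce}, it remains to compute $x^*$.

\subsection{Description of the Algorithm}

A \emph{slot} is a pair $(v,\eps)\in V\times\{-1,+1\}$. It stands for the possibility that
$v$ still has far to go in direction $\eps$. A \emph{mass function} $b$ gives every slot a
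positive rational mass, subject to
\begin{equation}\label{eq:mass}
b(v,+1)\,b(v,-1)\ge1\qquad\text{for every }v\in V.
\end{equation}
The mass of a set of slots is the sum of the masses of its elements.

The core of the algorithm is the procedure $\Adv(x,\Delta,b,s)$. It moves each coordinate
of $x$ by at most the \emph{radius} $\Delta$. Its purpose is to lower an upper bound on
$\|x^*-x\|$ by the full amount $\Delta$. We shall prove that it does so whenever the slots
whose error is close to that bound have total mass at most the \emph{budget} $s$. A call
with a smaller budget is cheaper, but is less likely to meet this condition.

Algorithm~\ref{alg:main} uses $\Adv$ with unit masses and budget $2n$, for which the
condition always holds. Algorithm~\ref{alg:adv} gives $\Adv$ itself.

\begin{algorithm}[htb]
\caption{Computing $x^*$.}\label{alg:main}
\DontPrintSemicolon
$x\gets0$;\quad $M\gets H$\;
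\While{$M\ge6q$}{
  $\Delta\gets$ the largest power of two that is at most $M/3$\;
  $x\gets\Adv(x,\Delta,\mathbf 1,2n)$;\quad $M\gets M-\Delta$\;
}
\Return the least fixed point of the box $\{y\in Q\mid \|y-x\|\le M\}$\;
\end{algorithm}

\begin{algorithm}[htb]
\caption{$\Adv(x,\Delta,b,s)$. Here $\clip$ without a subscript clips to $[-H,H]$.}\label{alg:adv}
\DontPrintSemicolon
for each $v$: $\eta_v\gets+1$ if $b(v,-1)\ge b(v,+1)$, and $\eta_v\gets-1$ otherwise\;
\lIf{$s<1$}{\Return $\clip(x+\Delta\eta)$}
$y\gets x$\;
\eIf{$\Delta<2^{15}q$}{
  \tcp{Rotation Phase}
  $\rho\gets$ the largest power of two that is at most $q/(100s)$;\quad $R\gets5\Delta/(4\rho)$\;
  \For{$i=1$ \KwTo $R$}{
    $\phi\gets8\rho i$\;
    \For{$v\in V$}{
      \eIf{$|y_v-\phi|_q\le3\rho$}{
        $l_v,h_v\gets\clip(y_v+\rho\eta_v)$\tcp*{$v$ is pinned}
      }{
        $l_v\gets\clip(y_v-\rho)$;\quad $h_v\gets\clip(y_v+\rho)$\;
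      }
    }
    $y\gets\Sweep(l,h,\rho,\phi)$\;
  }
}{
  \tcp{Extrapolation Phase}
  $r\gets\Delta/1024$\;
  \For{$i=1$ \KwTo $892$}{
    $y'\gets\Adv(y,r,b,s)$\tcp*{safe move}
    for each slot: $z(v,\eps)\gets\eps\,(y'_v-y_v)/r$;\quad
      $b'(v,\eps)\gets b(v,\eps)\,\big(5-4z(v,\eps)\big)/3$\;
    $y\gets y'$\;
    \For{$j=1$ \KwTo $5$}{
      $y\gets\Adv\big(y,\,r/32,\,b',\,(3+j)s/9\big)$\tcp*{speculative move}
    }
  }
}
\Return $\clip_{[x-\Delta\mathbf 1,\,x+\Delta\mathbf 1]}(y)$\;
\end{algorithm}

\begin{itemize}
\item\textbf{Guessing directions.} The guess $\eta_v$ is the direction of the lighter slot
of $v$. We call the other slot, $(v,-\eta_v)$, \emph{contrary}. By \eqref{eq:mass}, every
contrary slot has mass at least $1$.

\item\textbf{Rotation Phase.} For a small radius, the procedure makes $R$ moves of radius
$\rho$, each by one call to $\Sweep$. The vertices near the residue $\phi$ are pinned and
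follow their guesses. The residue travels much faster than any vertex, so no vertex is
pinned often.

\item\textbf{Extrapolation Phase.} For a large radius, the procedure runs $892$
\emph{rounds}. A round starts with a safe move, which keeps the masses and the budget.
The slots that agree with this move become lighter, and those that disagree become
heavier. Five short speculative moves follow, with the new masses and with budgets
from $4s/9$ to $8s/9$.
\end{itemize}

\subsection{Proof of Correctness}

A call $\Adv(x,\Delta,b,s)$ is \emph{legal} if $x\in Q$, the radius $\Delta$ is a power of
two with $\Delta\ge q$, $b$ is a mass function, and $0<s\le2n$.

\begin{Lem}\label{lem:legal}
A legal call makes only legal recursive calls, and its calls to $\Sweep$ satisfy the
hypotheses of Theorem~\ref{thm:sweep}. It returns a vector $x'\in Q$ with
$\|x'-x\|\le\Delta$.
\end{Lem}
\begin{proof}
We use induction on $\Delta$. The case $s<1$ is clear.

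In the Rotation Phase, $1\le s\le2n$ and $q\ge200n$ give $1\le\rho\le q/100\le\Delta/100$.
As $\rho$ and $\Delta$ are powers of two, $R$ is an integer. If $v$ is not pinned, then every
integer between $l_v$ and $h_v$ is within $\rho$ of $y_v$, and so at distance more than
$2\rho$ from $\phi$ modulo $q$. Thus Theorem~\ref{thm:sweep} applies.

In the Extrapolation Phase, the radii are powers of two that are at least
$\Delta/2^{15}\ge q$. By induction $|z(v,\eps)|\le1$. Since $z(v,-1)=-z(v,+1)$, the product of
the two masses of $v$ is multiplied by $(25-16z(v,+1)^2)/9\ge1$. So $b'$ is a mass function.

In both phases $y$ stays in $Q$, and each returned coordinate lies between $x_v$ and $y_v$
and within $\Delta$ of $x_v$.
\end{proof}

The following notions are used only in the analysis. A number $M$ is a \emph{bound} for
$y$ if $\|x^*-y\|\le M$. Given $y$ and a bound $M$, the \emph{depth} of a slot is
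\[
g(v,\eps)=M-\eps\,(x^*_v-y_v)\ \ge\ 0 .
\]
A \emph{move of radius $r$} replaces $y$ by a vector $y'$ with $\|y'-y\|\le r$. After such a
move, $M+r$ is always a bound. We update $M$ in one of two ways. We either \emph{charge} the
move and replace $M$ by $M+r$, or we \emph{credit} it and replace $M$ by $M-r$. We credit a
move only when we have proved that $M-r$ is a bound for $y'$. The depth of $(v,\eps)$
changes by
\begin{equation}\label{eq:depth}
\begin{aligned}
\eps\,(y'_v-y_v)-r&\in[-2r,0]&&\text{in a credited move},\\
\eps\,(y'_v-y_v)+r&\in[0,2r]&&\text{in a charged move}.
\end{aligned}
\end{equation}

\begin{Prop}\label{prop:progress}
Consider a legal call $\Adv(x,\Delta,b,s)$, and a bound $M\ge3\Delta$ for $x$. Let $U$ be the
set of slots of depth less than $3\Delta$. If $b(U)\le s$, then $M-\Delta$ is a bound for the
returned vector.
\end{Prop}
\begin{proof}
We use induction on $\Delta$. Note that $U$ contains at most $s$ contrary slots. We shall
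use the following observation, for a vector $y$ with bound $M'$ and a radius $r\le M'$:
\begin{equation}\label{eq:guess}
g(v,-\eta_v)\ge2r\quad\Longrightarrow\quad
\big|x^*_v-\clip(y_v+r\eta_v)\big|\le M'-r .
\end{equation}
Indeed, $\eta_v(x^*_v-y_v)$ lies between $2r-M'$ and $M'$, and clipping to $[-H,H]$ does not
increase the distance to $x^*_v$.

If $s<1$, then $U$ contains no contrary slot, and \eqref{eq:guess} with $r=\Delta$ proves the
claim.

Now let $s\ge1$. In either phase, $y$ undergoes a sequence of moves, each of radius at most
$\Delta/100$. Their total radius is $5\Delta/4$ in the Rotation Phase, and
$892\cdot\frac{37}{32}\,r=1031.375\,r<5\Delta/4$ in the Extrapolation Phase. However the moves
are credited or charged, \eqref{eq:depth} shows that at all times:
\begin{enumerate}
\item[(a)] the current bound is at least $7\Delta/4$;
\item[(b)] every slot outside $U$ has depth at least $\Delta/2$.
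\end{enumerate}
It suffices to prove that $M-\Delta$ is a bound for the final $y$, because the last clipping
preserves this. For if $y_v$ is lowered to $x_v+\Delta$, then
$x^*_v-(x_v+\Delta)\le M-\Delta$ since $M$ is a bound for $x$, and
$(x_v+\Delta)-x^*_v\le y_v-x^*_v\le M-\Delta$. A raised coordinate is symmetric.

\medskip\noindent\emph{Rotation Phase.}
Charge a move if it pins a vertex whose contrary slot belongs to $U$, and credit it
otherwise. We check that the credits are justified. Let $M'$ be the current bound; by~(a),
$M'\ge\rho$. If $v$ is not pinned, then $x^*_v$ is within $M'-\rho$ of the interval from $l_v$
to $h_v$. If $v$ is pinned and its contrary slot is outside $U$, the same follows from (b)
and~\eqref{eq:guess}. By Lemma~\ref{lem:compare}, $M'-\rho$ is a bound for the output of
$\Sweep$.

Fix a vertex $v$. From one move to the next, $\phi-y_v$ increases by at least $7\rho$ and at
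most $9\rho$. The vertex is pinned exactly when $\phi-y_v$ is within $3\rho$ of a multiple of
$q$, and each multiple can serve for at most one move. The multiples that serve lie in an
interval of length $9\rho(R-1)+6\rho\le9\rho R$. Since $\rho R\ge q$, the vertex is pinned at
most
\[
\frac{9\rho R}{q}+1\le\frac{10\rho R}{q}\le\frac{R}{10s}
\]
times. At most $s$ vertices have their contrary slot in $U$, so at most $R/10$ moves are
charged. The final bound is at most
\[
M-R\rho+2\rho\cdot\frac R{10}=M-\Delta .
\]

\noindent\emph{Extrapolation Phase.}
By (b), every slot of depth less than $3r$ belongs to $U$. Together with (a) and the
induction hypothesis, this allows us to credit every safe move.

Consider one round. Let $U'$ be the set of slots whose depth is less than $11r/32$ just
after its safe move. Then $U'\subseteq U$. Define
\[
d=\frac1s\sum_{(v,\eps)\in U'}b(v,\eps)\,\big(1-z(v,\eps)\big)\ \ge\ 0 .
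\]
Since $(5-4z)/3=\frac13+\frac43(1-z)$, we have
\[
b'(U')\le\Big(\frac13+\frac43\,d\Big)s .
\]
A speculative move lowers a depth by at most $2r/32$. Hence any slot whose depth is less than
$3r/32$ at the start of one of the five speculative moves belongs to $U'$. The $j$-th of
these moves has budget $(\frac13+\frac j9)s$, which is at least $b'(U')$ if $j\ge12d$. By (a)
and the induction hypothesis we may credit it in that case. We charge it if $j<12d$. The
number $f$ of charged moves in the round thus satisfies
\begin{equation}\label{eq:f}
f\le12d .
\end{equation}

To bound the total number of charged moves, use the potential
\[
\Phi=\sum_{(v,\eps)\in U}b(v,\eps)\,\min\Big(g(v,\eps),\frac{75}{32}\,r\Big),
\qquad 0\le\Phi\le\frac{75}{32}\,rs .
\]
By \eqref{eq:depth}, a credited move increases no term of $\Phi$. The safe move lowers the
depth of $(v,\eps)$ by exactly $(1-z(v,\eps))\,r\le2r$. A slot of $U'$ therefore had depth less
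than $11r/32+2r=75r/32$ before that move, so its whole decrease counts in $\Phi$. Thus the
safe move lowers $\Phi$ by at least $drs$. A charged move raises each depth by at most
$r/16$, and so raises $\Phi$ by at most $rs/16$. By \eqref{eq:f}, the round changes $\Phi$ by at
most
\[
-drs+\frac{frs}{16}\ \le\ -\frac{frs}{12}+\frac{frs}{16}\ =\ -\frac{frs}{48}.
\]
Summing over the rounds, the number of charged moves is at most
$48\cdot\frac{75}{32}=112.5$, hence at most $112$. The final bound is at most
\[
M-1031.375\,r+112\cdot\frac{r}{16}\ <\ M-1024\,r\ =\ M-\Delta .\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:correct}
Algorithm~\ref{alg:main} returns $x^*$.
\end{Prop}
\begin{proof}
Initially $M=H$ is a bound for $x=0$. In the loop we have $q\le M/6<\Delta\le M/3$, so the call
is legal, and all the slots together have mass $2n$. By Proposition~\ref{prop:progress}, $M$
remains a bound for $x$. The last box therefore contains $x^*$, and by
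Lemma~\ref{lem:compare} with $t=0$ it has no other fixed point.
\end{proof}

\subsection{Complexity Analysis}

Put $\alpha=191/192$. Let $N(\Delta,s)$ be the number of \emph{leaves} in the execution of a
legal call with radius $\Delta$ and budget $s$. Here a leaf is either a call to $\Sweep$, or a
call to $\Adv$ with budget less than $1$.

\begin{Lem}\label{lem:count}
If $s\ge4/9$, then $N(\Delta,s)\le300\,s\,(\Delta/q)^\alpha$.
\end{Lem}
\begin{proof}
We use induction on $\Delta$, and the estimates $2^{10/192}<1.037$ and $2^{15/192}<1.056$.

If $s<1$, there is one leaf, and the claim holds because $\Delta\ge q$. In the Rotation Phase,
$\rho>q/(200s)$ and $\Delta/q<2^{15}$, so
\[
N(\Delta,s)=R<250\,s\,\Delta/q\le250\cdot2^{15/192}\,s\,(\Delta/q)^\alpha
\le300\,s\,(\Delta/q)^\alpha .
\]
In the Extrapolation Phase $s\ge1$, so all recursive calls have budget at least $4/9$. Each
round makes one call with radius $2^{-10}\Delta$ and budget $s$, and five calls with radius
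$2^{-15}\Delta$ whose budgets add up to $(4+5+6+7+8)s/9=10s/3$. By induction,
\begin{align*}
\frac{N(\Delta,s)}{300\,s\,(\Delta/q)^\alpha}
&\le892\Big(2^{-10\alpha}+\frac{10}{3}\,2^{-15\alpha}\Big)
 =\frac{892}{1024}\Big(2^{10/192}+\frac{10}{96}\,2^{15/192}\Big)\\
&<\frac{892\cdot1.147}{1024}<1.\qedhere
\end{align*}
\end{proof}

\begin{Prop}\label{prop:time}
Algorithm~\ref{alg:main} runs in $\tilde O\big(m\,n\,(nW)^\alpha\big)$ time and $\tilde O(m)$
space.
\end{Prop}
\begin{proof}
The recursion has depth $O(\log(2nW))$. Each mass and each budget is a product of that many
rationals with $O(\log(2nW))$ bits, so all numbers have $\tilde O(1)$ bits. A leaf costs
$\tilde O(m)$ by Theorem~\ref{thm:sweep}. Every other call has at least two children and
spends $\tilde O(n)$ time per child. A call to $\Adv$ therefore costs
$\tilde O(m\,N(\Delta,s))$ in all.

In Algorithm~\ref{alg:main}, each iteration replaces $M$ by at most $5M/6$, and
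$\Delta\le H=3nqW$. So there are $O(\log(2nW))$ iterations, and by Lemma~\ref{lem:count} each
has $O(n\,(nW)^\alpha)$ leaves.

The last box has width less than $12q=O(n)$. Start at its lower corner, and repeatedly raise
a coordinate $X_v$ to its clipped value of $T(X)_v$, using heaps as in
Theorem~\ref{thm:sweep}. Each vertex is raised $O(n)$ times, so the least fixed point is
reached in $\tilde O(mn)$ time.

Each level of the recursion stores $O(n)$ numbers, and the heaps store $O(m)$ numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reweight}, Theorem~\ref{thm:threshold}, and Propositions~\ref{prop:correct}
and~\ref{prop:time}, the Threshold Problem is solved in $\tilde O(m\,n\,(nW)^{191/192})$ time.
By Theorem~\ref{thm:reduce}, the same bound holds for the values and the optimal strategies.
Since $191/192<0.995$, the logarithmic factors are absorbed in $O(m\,n\,(nW)^{0.995})$. The
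threshold computations are run one at a time, so the space is $\tilde O(m)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that the Value Problem and Optimal Strategy Synthesis in Mean Payoff Games can
be solved deterministically in $O(|V|^{1.995}|E|\,W^{0.995})$ time. Thus the bound
$O(|V|^2|E|\,W)$ is not optimal, even up to subpolynomial factors and even for weights in
$\{-1,0,1\}$.

The natural goal is $\tilde O(|V|\,|E|\,W)$, the cost of comparing the values with zero. We
have neither reached this bound nor ruled it out. The exponent that we gain is small, the
hidden constants are large, and we use more than the $O(|V|)$ space of~\cite{CR}. The limit
in our analysis is that one failed speculative move may increase the depth of every slot.
This forces the speculative moves to be short compared with the safe ones. A way to recover
from failed moves more cheaply would give a larger gain.

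\end{document}
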